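\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quasiparticle transport rate and thermal conductivity tensor in the vortex line liquid phase of strongly anisotropic $d$-wave superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the thermal conductivity tensor of a planar $d$-wave superconductor with disordered quantized vortices, in the limit of large velocity anisotropy $\alpha_D=v_F/v_\Delta$. Both the Doppler shift and the Berry phase are kept, and no Gaussian model of the vortices is assumed. For $\Delta_0/\alpha_D\ll v_F\sqrt H\ll\Delta_0$ we obtain $\kappa_{xx}$ and $\kappa_{xy}$ in closed form at any ratio $T/\sqrt H$. In a clean sample $\kappa_{xx}\simeq26.9\,\alpha_D^{4/3}T^3/v_F^2H$ for $T\gg v_F\sqrt H$, whatever the correlations between the vortices. At $T\to0$, $\kappa_{xx}/T$ has a plateau that exceeds the universal value by a factor $\propto\alpha_D^{1/3}$. The transport rate is parametrically smaller than both the photoemission and the thermodynamic widths.
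\end{abstract}

\maketitle

The electronic heat current in a planar $d$-wave superconductor is carried by quasiparticles near the four gap nodes. In zero field their transport is well understood. At $T\to0$ the conductivity per plane takes the universal value $\kappa_{00}\simeq\alpha_DT/3$ \cite{Lee}, where $\alpha_D=v_F/v_\Delta$ is the ratio of the two nodal velocities. In the cuprates this ratio lies between about 14 and 19 \cite{Chiao}.

In the mixed state each vortex acts on a quasiparticle through both a Doppler shift \cite{Volovik} and a Berry phase \cite{FT}. For the vortex line liquid (VLL), Khveshchenko and Yashenkin \cite{KY} modelled these as two independent Gaussian fields acting on isotropic Dirac fermions. At $\sqrt H\ll T$ they found a transport rate $\Gamma_{tr}\propto H/T$ and $\kappa_{xx}\propto T^3/H$, as against a rate $\Gamma'\propto H^{1/2}$ in thermodynamics.

Quantized vortices, however, are strong scatterers, and both effects come from the same vortices. Later work on the single-vortex cross section took $\alpha_D=1$ and treated the two effects separately \cite{DVL,Ganeshan}. At $T\to0$, a model with a constant vortex-induced width returns $\kappa_{00}$ \cite{Franz}, whereas quasiclassical theory gives a conductivity that diverges as impurities are removed \cite{VH}. The Lorentz force has been added to that theory for weak fields, but with Andreev reflection left out \cite{Ueki}. We know of no controlled calculation that includes all of these effects.

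Here we show that large $\alpha_D$ makes such a calculation possible. Andreev reflection by the vortices \cite{Yu,VH} vanishes at a node, and the Lorentz force moves quasiparticles away from the node \cite{Anderson}. Their competition selects a narrow range of momenta that carries almost all of the heat. In this range the problem becomes one-dimensional, as it is known to do for vortex lattices \cite{1D}. We then show that the curvature of the Fermi surface removes all crossed diagrams, and we sum the rest. The result, Eqs.~(\ref{kxx}) and (\ref{kxy}), includes the Hall component and covers the whole crossover in $T/\sqrt H$.

We set $\hbar=k_B=e/c=1$, so that the vortex density is $H/\pi$, and define
\begin{equation*}
\epsilon_H=v_F\sqrt H,\qquad F=v_FH .
\end{equation*}
The field is uniform, and $T$ and $\epsilon_H$ are small compared with the maximum gap $\Delta_0$. In the gauge ${\bf A}=(-Hy,0)$, the Bogoliubov--de Gennes Hamiltonian \cite{SL} near the node on the $x$ axis is
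\begin{equation}
{\cal H}=\hat\sigma_3\Big(v_Fp_x+\frac{p_y^2}{2m}\Big)+Fy+\frac{v_\Delta}{2}\{p_y,\hat D\},
\label{H}
\end{equation}
where $\hat D=d\,\hat\sigma_++d^*\hat\sigma_-$ and $\hat\sigma_\pm=(\hat\sigma_1\pm i\hat\sigma_2)/2$. The phase of $d({\bf r})=e^{i\phi({\bf r})}$ winds by $2\pi$ around each vortex. We make no singular gauge transformation, so $d$ contains the Doppler shift and the Berry phase exactly. The omitted curvature terms are of relative order $\epsilon/E_F$. Scattering by impurities, pins and vortex cores, including that between nodes, is described by a relaxation rate $\Gamma_0(\epsilon)$, which we treat as an input.

We assume that the liquid is statistically homogeneous and isotropic. The gauge-invariant phase factor along a straight line, $d_y(x)=d(x,y)e^{2iHyx}$, is then a stationary process. We also assume that its cumulants are integrable, with a range of order $H^{-1/2}$, which excludes a perfect lattice. The vortex positions will enter the results only through
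\begin{equation}
S(q)=\int dx\,e^{-iqx}C(x),\quad C(x)=\langle d_y(x)d_y^*(0)\rangle .
\label{S}
\end{equation}

The tail of $S$ is the same for all liquids. Near a vortex $d\propto(x+iy)/r$, whose Fourier transform has modulus $2\pi/{\bf q}^2$. For $|q|\gg\sqrt H$ these singularities dominate and add incoherently, as in Porod's law \cite{BH}:
\begin{equation}
S(q)\simeq\frac H\pi\int\frac{dq_y}{2\pi}\frac{(2\pi)^2}{(q^2+q_y^2)^2}=\frac{\pi H}{|q|^3}.
\label{tail}
\end{equation}

For an explicit example, put the vortices at the zeros of a Gaussian random function $\psi$ in the lowest Landau level of charge $2e$ \cite{Hannay}, and take $d=\psi/|\psi|$. This phase is harmonic away from the zeros, as London theory requires. Since $\psi$ is white noise smoothed with a Gaussian kernel, the cumulants of $d$ decay rapidly. The correlator is $C=\frac\pi4\rho\,{}_2F_1(\frac12,\frac12;2;\rho^2)$ \cite{BP} with $\rho=e^{-Hx^2/2}$, so that
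\begin{equation}
S(q)=\sum_{j\ge0}c_j\sqrt{\frac{2\pi}{(2j+1)H}}\;e^{-q^2/[2(2j+1)H]},
\label{ex}
\end{equation}
where $c_j=\frac{\pi}{4(j+1)}[(2j-1)!!/(2j)!!]^2$. Because $c_j\simeq1/4j^2$ at large $j$, this reproduces Eq.~(\ref{tail}). At $q=0$ the series gives $S(0)\approx0.88\sqrt{2\pi/H}$.

We first apply the golden rule. An electron of energy $\epsilon$ and transverse momentum $k$ sees the gap $v_\Delta k$. It is reflected into a hole, with momentum transfer $2\epsilon/v_F$, at the rate
\begin{equation}
W=\gamma k^2,\qquad \gamma=\frac{v_\Delta^2}{v_F}\,S(2\epsilon/v_F).
\label{W}
\end{equation}
The corresponding Drude integral $\int dk/W$ diverges at the node. The divergence is cut off by the term $Fy$ in Eq.~(\ref{H}), which makes $k$ drift at the rate $F$ for electrons and holes alike. A particle that starts at the node is thus reflected when $\gamma F^2t^3\sim1$. This suggests the rate
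\begin{equation}
\begin{split}
\Omega&=(2\gamma F^2)^{1/3}=\alpha_D^{-2/3}s^{1/3}\epsilon_H,\\
s(\epsilon)&=2\sqrt H\,S(2\epsilon/v_F).
\end{split}
\label{Om}
\end{equation}
The function $s$ is of order one for $|\epsilon|\lesssim\epsilon_H$, and it tends to $\frac\pi4(\epsilon_H/|\epsilon|)^3$ at high energies. Hence $g=\Omega/\epsilon_H\lesssim\alpha_D^{-2/3}$ is small at all energies.

To make this estimate systematic, we write the wave function as $e^{ik_ty}\chi$ with $k_t=k-Ft$, taking $\chi$ initially independent of $y$. This removes $Fy$ from Eq.~(\ref{H}) and replaces $p_y$ by $k_t+p_y$. The remaining $p_y$ acts only on the factors $d({\bf r})$ generated in the evolution. Since $A_y=0$, it brings down the superfluid momentum, which is of order $\sqrt H$. By comparison, $k_t\sim F/\Omega=\sqrt H/g$.

We now measure $t$, $x$ and $k$ in units of $1/\Omega$, $v_F/\Omega$ and $F/\Omega$. We let $\alpha_D\to\infty$ at fixed $\epsilon/\epsilon_H$ and fixed
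\begin{equation}
\mu=\frac{F^2}{2m\Omega^3}=\frac{\epsilon_H}{2mv_\Delta^2s}.
\label{mu}
\end{equation}
Then $p_y=O(g)$ drops out, and each line $y={\rm const}$ evolves independently. Removing the plane waves $e^{\pm i(\epsilon/v_F-Hy)x}$ from the two components of $\chi$, we obtain
\begin{equation}
i\partial_t\chi=\big[\hat\sigma_3(p+\mu k_t^2)+k_t(w\hat\sigma_++w^*\hat\sigma_-)\big]\chi ,
\label{1D}
\end{equation}
where now $k_t=k-t$ and, in the original units, $w=(v_\Delta F/\Omega^2)\,d_y(x)e^{-2i\epsilon x/v_F}$.

In the scaled units $w$ has range $g$ and magnitude $\sim g^{-1/2}$. Its integrated cumulant of order $2n$ is therefore $O(g^{n-1})$. Cumulants with unequal numbers of $w$ and $w^*$ vanish on averaging over the global phase. Only $n=1$ survives, and Eq.~(\ref{Om}) fixes its weight:
\begin{equation}
\langle w(x)w^*(x')\rangle=\tfrac12\delta(x-x').
\label{noise}
\end{equation}
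Gaussian statistics thus emerge for the order parameter along a line, although the superflow is neither weak nor Gaussian.

Iterating Eq.~(\ref{1D}) in $w$ gives a sum over zigzag paths $x(\tau)$ with $\dot x=\sigma_3=\pm1$, as in Berezinskii's technique \cite{Ber}. A turning point at time $t_j$ and position $x_j$ is either a maximum of $x(\tau)$, for which we set $\eta_j=1$, or a minimum, with $\eta_j=-1$. It carries the factor $-ik_{t_j}w^*(x_j)dt_j$ or $-ik_{t_j}w(x_j)dt_j$, respectively. The path as a whole carries the phase factor $\exp(-i\mu\int k_\tau^2\dot x\,d\tau)$.

Averaging joins the turning points into pairs at equal positions. Pairs of successive points multiply the amplitude by $\exp(-\Sigma\int k_\tau^2d\tau)$. Keeping the finite range of $C$ in this local term, we have in the original units
\begin{equation}
\Sigma=v_\Delta^2\int_0^\infty d\tau\,C(v_F\tau)e^{2i\epsilon\tau},\qquad 2{\rm Re}\,\Sigma=\gamma .
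\label{Sig}
\end{equation}
This is the self-energy of Maki and Stephen \cite{MS}. It is the same for electrons and holes, because $C$ is even.

As a first application we consider the electron propagator, which involves a single path. Here no other pairing contributes. Indeed, once the successive pairs are removed, the rightmost remaining turning point is a maximum. Its partner is a minimum at the same position, and a neighbor of that minimum would have to lie still further to the right.

We make the propagator gauge invariant with a straight Wilson line. This cancels the phase $e^{-iFt(y+y')/2}$ due to the term $Fy$, and it makes $k$ the momentum at the time $t/2$. At momentum $(\epsilon/v_F,k)$, for any $\mu$ and in the original units,
\begin{equation}
G(t)=-i\exp\big[-i\epsilon t-\lambda(k^2t+F^2t^3/12)\big],
\label{G}
\end{equation}
where $\lambda=\Sigma+i/2m$ and we have omitted $\Gamma_0$. On the nodal line $k=0$, the modulus of $G$ decays as $e^{-(\Omega t)^3/48}$, while the spectral line has a width of order $\Lambda=|\lambda F^2|^{1/3}$. For $\epsilon\gg\epsilon_H$ we have $\Sigma\simeq iv_\Delta^2/2\epsilon$, and so
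\begin{equation}
\Lambda\simeq(v_FH)^{2/3}\Big(\frac1{2m}+\frac{v_\Delta^2}{2\epsilon}\Big)^{1/3}.
\label{Lam}
\end{equation}
This width is caused by the drift. It differs from the $H/\epsilon$ law of Ref.~\cite{KY} and is much larger than $\Omega$.

We turn to the thermal conductivity \cite{VMT},
\begin{equation}
\begin{split}
\kappa_{ij}&=\frac1T\int_{-\infty}^\infty d\epsilon\,(-f')\,\epsilon^2\sum_{\rm nodes}L_{ij}(\epsilon),\\
L_{ij}&={\rm Re}\int_0^\infty dt\,e^{-\Gamma_0t}\big\langle\delta(\epsilon-{\cal H})\,v_i(t)v_j(0)\big\rangle .
\end{split}
\label{Kubo}
\end{equation}
Here $f$ is the Fermi function, and the brackets include the trace per unit area. We have used the fact that the correlator varies with $\epsilon$ only on the scale $\epsilon_H\gg\Omega$. For the same reason the delta function may be replaced by the normal density of states $dk/2\pi^2v_F$, shared equally by electrons and holes.

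The velocities are $v_x=v_F\hat\sigma_3$ and $v_y=\hat\sigma_3k_t/m+v_\Delta\hat D$. The two parts of $v_y$ are the $k$ derivatives of the two terms in Eq.~(\ref{1D}), so the second is smaller by a factor $1/\mu$. For $\mu\gg1$ we therefore need only the normalized correlator $c(k,t)=\langle\hat\sigma_3(t)\hat\sigma_3(0)\rangle$.

This correlator is a sum over a path $x(\tau)$ and a conjugate path $\bar x(\tau)$, with the same initial direction, final direction and final point. In scaled units the elapsed time equals the length of a path, so
\begin{equation*}
t=\dot x(t)x(t)-\dot x(0)x(0)+2\sum_j\eta_jx_j .
\end{equation*}
Paired points have equal $\eta$ if they lie on different paths and opposite $\eta$ if they lie on the same path. The last sum is thus common to the two paths, and they also start at the same point, which we take as the origin. The turning times are then
\begin{equation}
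t_j=\eta_jx_j+2\sum_{i<j}\eta_ix_i .
\label{tj}
\end{equation}
The two paths form a closed contour, and a pairing is a set of chords $a$ of this contour, each with a position $x_a$.

In one dimension, diagrams with crossed chords are ordinarily as large as the ladder, and they cause localization. In Eq.~(\ref{1D}), however, $\mu k_t^2$ acts as a time-dependent vector potential, which can destroy interference \cite{AAK}. The relative phase of the two paths is
\begin{equation*}
\Phi=\mu\int_0^tk_\tau^2(\dot{\bar x}-\dot x)\,d\tau=2\mu\int_0^t(\tau-k)(x-\bar x)\,d\tau .
\end{equation*}
Now $x\,d\tau=\dot x\,d(x^2/2)$, and $\dot x$ jumps by $-2\eta_j$ at a turning point. A second integration by parts therefore gives
\begin{equation*}
\int_0^t(\tau-k)x\,d\tau=\sum_j\eta_j(t_j-k)x_j^2+\text{end-point terms}.
\end{equation*}
The end-point terms cancel between the two paths. The two ends of chord $a$ together contribute $\pm2\mu x_a^2\,\Delta t_a$ to $\Phi$, where $\Delta t_a$ is the difference of their times.

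When $\Delta t_a$ is computed from Eq.~(\ref{tj}), $x_a$ itself cancels. So does $x_b$ for any chord $b$ with both ends on one side of $a$. Writing $b\times a$ for the chords that cross $a$, we find
\begin{equation}
\Delta t_a=2\sum_{b\times a}\pm x_b,\qquad
\Phi=4\mu\sum_a\sum_{b\times a}\pm x_a^2x_b .
\label{Phi}
\end{equation}
The monomials $x_a^2x_b$ are all different. Hence $\Phi$ is a nonzero cubic polynomial whenever any two chords cross.

Each diagram is an integral over the $x_a$ of $e^{i\Phi}$ times a polynomial that does not depend on $\mu$. The domain, $0<t_1<t_2<\dots<t$ on both paths, is a bounded convex polyhedron. Along a generic direction, $\Phi'''$ is a nonzero constant proportional to $\mu$. By van der Corput's lemma \cite{Stein}, on any interval
\begin{equation*}
\Big|\int e^{i\Phi}u\Big|\le{\rm const}\,|\Phi'''|^{-1/3}\Big(\max|u|+\int|u'|\Big).
\end{equation*}
Every crossed diagram is therefore $O(\mu^{-1/3})$.

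If no chords cross, Eq.~(\ref{Phi}) gives $\Delta t_a=0$ and $\Phi=0$. Chords within one path then reduce to the self-energy (\ref{Sig}), whose imaginary part cancels between the two paths. Chords between the paths form a ladder. Each rung reverses $\sigma_3$ and has the weight $k_\tau^2d\tau/2$, while the self-energies give $\exp(-\int k_\tau^2d\tau/2)$. The sum of the ladder is
\begin{equation}
c(k,t)=e^{-\int_0^tk_\tau^2d\tau}=e^{-t(k-t/2)^2-t^3/12}.
\label{c}
\end{equation}
This solves a Boltzmann equation of the form studied by Ioffe and Millis \cite{IM}, who postulated a rate $\propto k^2$ to model the normal state. In the VLL, the rate, its coefficient and the validity of the equation all follow from Eq.~(\ref{H}).

The $k$ integral of $c$ is $\sqrt{\pi/t}\,e^{-t^3/12}$, and the mean values of $k$ and $k_t$ are $t/2$ and $-t/2$. The remaining time integral is the Airy modulus \cite{DLMF},
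\begin{equation}
\begin{split}
M(z)&=\pi^{-3/2}\int_0^\infty\frac{dt}{\sqrt t}\,e^{-zt-t^3/12}\\
&={\rm Ai}^2(-z)+{\rm Bi}^2(-z),
\end{split}
\label{M}
\end{equation}
with $z=\Gamma_0/\Omega$. Restoring the units, we get $L_{xx}=v_FFM/2\Omega^2$ and $L_{xy}=-L_{yx}=-\mu M'/2$. The two nodes on the $x$ axis contribute to $\kappa_{xx}$, and all four contribute to $\kappa_{xy}$. We arrive at
\begin{align}
\kappa_{xx}&=\frac{\alpha_D^{4/3}}{T}\int_{-\infty}^\infty d\epsilon\,(-f')\,\epsilon^2\,\frac{M(\Gamma_0/\Omega)}{s(\epsilon)^{2/3}},\label{kxx}\\
\kappa_{xy}&=\frac{\epsilon_H}{mv_\Delta^2T}\int_{-\infty}^\infty d\epsilon\,(-f')\,\epsilon^2\,\frac{|M'(\Gamma_0/\Omega)|}{s(\epsilon)}.\label{kxy}
\end{align}
The sign of $\kappa_{xy}$ is that of the normal state.

These are the leading terms for $\alpha_D\gg1$ and $\mu\gg1$. Since $mv_\Delta^2=2\Delta_0/\alpha_D$ and $s$ is bounded, $\mu$ is large at all energies if
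\begin{equation}
\Delta_0/\alpha_D\ll\epsilon_H\ll\Delta_0 .
\label{win}
\end{equation}
In weaker fields $\mu$ is still large at high enough energies, because it grows as $|\epsilon|^3$.

We have taken the limits order by order in the disorder and have not proved that the series converges. The corrections can be estimated by power counting. The white-noise limit fails at scaled momenta $|k|\sim\alpha_D^{1/3}$, where the gap reaches $\max(|\epsilon|,\epsilon_H)$. Beyond this the states are bound to vortices. Crossed diagrams return at $|k|\sim\mu^{1/6}$, where a loop of duration $1/k^2$ no longer acquires a phase. For $z\lesssim1$ the result comes from $|k|\sim1$ and has a convergent tail $\int dk/k^2$, so the relative errors are of order $\alpha_D^{-1/3}$ and $\mu^{-1/6}$. For $z\gg1$ it comes from $|k|\sim\sqrt z$, and we need $z\ll\alpha_D^{2/3},\mu^{1/3}$. The nodes on the $y$ axis carry heat along $x$ at speeds $\lesssim v_\Delta$ until they drift into bound states, which adds only a fraction $\sim\alpha_D^{-4/3}$ to $\kappa_{xx}$.

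The terms with $p_y$ cease to be small when $\mu\gtrsim\alpha_D^{2/3}$ or $|\epsilon|\gtrsim\alpha_D^{1/3}\epsilon_H$. They then move the quasiparticle off its line. This leaves the local self-energy and the rungs unchanged, and it makes returns to the same vortices less likely. By this criterion, Eq.~(\ref{kxx}) holds for $T\gg\alpha_D^{1/3}\epsilon_H$ even for a strictly linear dispersion.

In a clean sample $z=0$, with $M(0)=4{\rm Ai}^2(0)\approx0.504$ and $|M'(0)|=2/(\sqrt3\,\pi)$. For $T\gg\epsilon_H$ we use the tail (\ref{tail}), together with $\int(-f')\epsilon^4d\epsilon=7\pi^4T^4/15$ and $\int(-f')|\epsilon|^5d\epsilon=225\zeta(5)T^5$. This gives
\begin{equation}
\begin{split}
\Omega&=\Big(\frac\pi4\Big)^{1/3}\alpha_D^{-2/3}\,\frac{v_F^2H}{|\epsilon|},\\
\kappa_{xx}&=\frac{7\pi^4}{15}\Big(\frac4\pi\Big)^{2/3}M(0)\,\frac{\alpha_D^{4/3}T^3}{v_F^2H},\\
\kappa_{xy}&=\frac{600\sqrt3\,\zeta(5)}{\pi^2}\,\frac{T^4}{mv_\Delta^2v_F^2H}.
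\end{split}
\label{high}
\end{equation}
None of these depends on the correlations between vortices. The second line confirms the $T^3/H$ law of Ref.~\cite{KY} and fixes its coefficient for quantized vortices, the numerical factor being $26.9$. The dependence on anisotropy is not a simple rescaling: a direction-independent cross section $\sim v_F/|\epsilon|$ would give $\alpha_D$ in place of $\alpha_D^{4/3}$.

For $T\ll\epsilon_H$, which lies outside the ballistic regime of Ref.~\cite{KY}, we find
\begin{equation}
\frac{\kappa_{xx}}{\kappa_{00}}=\frac{\pi^2M(0)}{s(0)^{2/3}}\,\alpha_D^{1/3},\qquad
\frac{\kappa_{xy}}{T}=\frac{2\pi\,v_F\sqrt H}{3\sqrt3\,mv_\Delta^2\,s(0)} .
\label{low}
\end{equation}
As long as the vortex pattern only rescales with the field, $s(0)$ is a pure number and $\kappa_{xx}$ has a plateau. For the liquid (\ref{ex}), $s(0)\approx4.4$ and $\kappa_{xx}/\kappa_{00}\approx1.85\,\alpha_D^{1/3}$. The residual conductivity of the clean VLL is thus finite, but parametrically larger than the universal value.

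When $z\gg1$, impurities cut off the divergence at the node before the drift does, and $M\simeq1/(\pi\sqrt z)$. At $T\to0$, Eq.~(\ref{kxx}) then reduces to the form $\kappa_{xx}/T\propto\alpha_D(\epsilon_H/\Gamma_0)^{1/2}$ of Ref.~\cite{VH}. For $T\gg\epsilon_H$ and weak scatterers, with $\Gamma_0=\beta|\epsilon|$, we obtain
\begin{equation}
\kappa_{xx}=\frac{18\zeta(3)\,T^2}{\pi^{3/2}v_\Delta\sqrt{\beta H}},\qquad
\kappa_{xy}=\frac{\sqrt\pi\,T\sqrt H}{3mv_\Delta\beta^{3/2}} .
\label{imp}
\end{equation}
The condition $1\ll z\ll\alpha_D^{2/3}$ here reads $\beta T^2\ll\epsilon_H^2\ll\alpha_D^{2/3}\beta T^2$.

With this $\Gamma_0$, the ratio $\kappa_{xy}/T^2$ depends only on $\sqrt H/T$ \cite{SL}. It rises linearly, peaks at $z\sim1$, and then falls according to Eq.~(\ref{high}). A linear rise followed by a peak is observed in YBa$_2$Cu$_3$O$_{6.99}$ \cite{Zhang}. Ref.~\cite{DVL} explained it by skew scattering from a truncated vortex, with a slope $\propto\beta^{-2}$ and a peak height $\propto\beta^{-3/2}$. We find $\beta^{-3/2}$ and $\beta^{-1}$, so samples of different purity can distinguish the two mechanisms. A low-temperature plateau above $\kappa_{00}$ has also been reported in ultraclean crystals \cite{Hill}.

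These comparisons can only be qualitative. For $\alpha_D=14$, the parameter $\alpha_D^{-1/3}$ is about $0.4$. With $\Delta_0\approx40$~meV and $\epsilon_H\approx6$~meV at 1~T, $\mu$ is about $0.1$ at $\epsilon=0$ and becomes large only for $|\epsilon|\gtrsim2\epsilon_H$. The coefficients in Eq.~(\ref{low}) should therefore not be applied to this material.

To summarize, we have obtained both components of the thermal conductivity of a strongly anisotropic VLL in terms of a single correlation function of the order parameter. At high temperatures even this function drops out.

The solution contains three distinct rates. Transport is governed by $\Omega$, which crosses over from $\alpha_D^{-2/3}v_F\sqrt H$ to $\alpha_D^{-2/3}v_F^2H/T$ as the temperature rises. Photoemission on the nodal line sees the larger width $\Lambda\propto H^{2/3}$. The low-energy density of states comes from all momenta with $v_\Delta|k|\lesssim\epsilon_H$, for which Eq.~(\ref{W}) gives $W\sim\epsilon_H$, the rate $\Gamma'$ of Ref.~\cite{KY}. The two rates of that work would merge at $T\sim\epsilon_H$. Here they remain separated by a factor $\alpha_D^{2/3}$ down to $T=0$.

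Two regimes remain unsolved. At low energies and $\mu\lesssim1$, Eqs.~(\ref{1D}) and (\ref{G}) still hold, but the conductivity requires the crossed diagrams. For $\alpha_D\sim1$, all directions carry heat, and the full scattering matrix of a vortex is needed.

Finally, the drift requires a net magnetic field. For the thermal vortices and antivortices of a phase-disordered pseudogap state $F=0$, so our transport results do not carry over to that case.

\begin{thebibliography}{99}
\bibitem{Lee} P. A. Lee, Phys. Rev. Lett. {\bf 71}, 1887 (1993); A. C. Durst and P. A. Lee, Phys. Rev. B {\bf 62}, 1270 (2000).
\bibitem{Chiao} M. Chiao {\it et al.}, Phys. Rev. B {\bf 62}, 3554 (2000).
\bibitem{Volovik} G. E. Volovik, JETP Lett. {\bf 58}, 469 (1993).
\bibitem{FT} M. Franz and Z. Te\v{s}anovi\'c, Phys. Rev. Lett. {\bf 84}, 554 (2000).
\bibitem{KY} D. V. Khveshchenko and A. G. Yashenkin, Phys. Rev. B {\bf 67}, 052502 (2003).
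\bibitem{DVL} A. C. Durst, A. Vishwanath, and P. A. Lee, Phys. Rev. Lett. {\bf 90}, 187002 (2003).
\bibitem{Ganeshan} M. Kulkarni, S. Ganeshan, and A. C. Durst, arXiv:1006.2818; S. Ganeshan, M. Kulkarni, and A. C. Durst, arXiv:1010.2213.
\bibitem{Franz} M. Franz, Phys. Rev. Lett. {\bf 82}, 1760 (1999).
\bibitem{VH} I. Vekhter and A. Houghton, Phys. Rev. Lett. {\bf 83}, 4626 (1999).
\bibitem{Ueki} H. Ueki, H. Morita, M. Ohuchi, and T. Kita, arXiv:1903.10733.
\bibitem{Yu} F. Yu {\it et al.}, Phys. Rev. Lett. {\bf 74}, 5136 (1995).
\bibitem{Anderson} P. W. Anderson, arXiv:cond-mat/9812063.
\bibitem{1D} A. S. Mel'nikov, J. Phys.: Condens. Matter {\bf 11}, 4219 (1999); D. Knapp, C. Kallin, and A. J. Berlinsky, Phys. Rev. B {\bf 64}, 014502 (2001); L. Marinelli and B. I. Halperin, arXiv:cond-mat/0108324.
\bibitem{SL} S. H. Simon and P. A. Lee, Phys. Rev. Lett. {\bf 78}, 1548 (1997).
\bibitem{BH} A. J. Bray and K. Humayun, Phys. Rev. E {\bf 47}, R9 (1993).
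\bibitem{Hannay} J. H. Hannay, J. Phys. A {\bf 29}, L101 (1996).
\bibitem{BP} A. J. Bray and S. Puri, Phys. Rev. Lett. {\bf 67}, 2670 (1991); H. Toyoki, Phys. Rev. B {\bf 45}, 1965 (1992).
\bibitem{Ber} V. L. Berezinskii, Sov. Phys. JETP {\bf 38}, 620 (1974).
\bibitem{MS} K. Maki, Phys. Rev. B {\bf 44}, 2861 (1991); M. J. Stephen, {\it ibid.} {\bf 45}, 5481 (1992).
\bibitem{VMT} O. Vafek, A. Melikyan, and Z. Te\v{s}anovi\'c, Phys. Rev. B {\bf 64}, 224508 (2001).
\bibitem{AAK} B. L. Altshuler, A. G. Aronov, and D. E. Khmelnitsky, Solid State Commun. {\bf 39}, 619 (1981).
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap. VIII.
\bibitem{IM} L. B. Ioffe and A. J. Millis, Phys. Rev. B {\bf 58}, 11631 (1998).
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Sec. 9.11.
\bibitem{Zhang} Y. Zhang {\it et al.}, Phys. Rev. Lett. {\bf 86}, 890 (2001).
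\bibitem{Hill} R. W. Hill {\it et al.}, Phys. Rev. Lett. {\bf 92}, 027001 (2004).
\end{thebibliography}

\end{document}
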